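\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\PP}{\operatorname{\mathsf P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}[1]{\,\mathbf I\{#1\}}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}

\title{Positive-part moments via Abel means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Pinelis's necessary and sufficient condition for
$\E X_+^p$, with $p>0$ not an integer, to be represented by an improper integral
of the characteristic function of $X$. Damping the integrand by $e^{-st}$ reduces
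it to a gamma integral whose real part is visibly positive. This one computation
yields both the representation and the necessity of the tail condition, for all
such $p$ at once.
\end{abstract}

\section{Introduction}\label{intro}

Moments of the positive part $X_+:=\max(0,X)$ of a random variable (r.v.) $X$
occur in sharp tail bounds and in option pricing, often in situations where a
transform of the distribution is easier to handle than the distribution itself.
Pinelis \cite{pin11} expressed $\E X_+^p$ through the Fourier--Laplace transform
of $X$ and through its characteristic function (c.f.). For non-integer $p$ he also
determined exactly when the c.f.\ formula is valid: the left tail of $X$ has to be
$o(x^{-p})$. This criterion, \cite[Theorem~2]{pin11}, is the deepest result of
that paper and is the subject of this note.

The difficulty is that the integrand oscillates, so that a heavy left tail might
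be concealed by cancellation. In \cite{pin11}, the formula is first obtained for
constant $X$ by Fourier inversion and a change of contour. Cancellation is then
excluded by showing that the integral, cut off at any $v>0$, has a fixed sign when
$X$ is a negative constant. For $p<1$ this is done by locating the local minima in
$v$ and estimating the values there through a further integral representation.
Two-sided estimates are derived next, and they are carried over to $p>1$ by
induction.

The proof below needs none of these steps. If the cut-off integrals converge, then
so do their exponential averages (Abel means), and the sign of those can be read
off from the positivity of the sine on $(0,\pi)$. The formula for constant $X$ is
a limiting case of the same computation.

Formulas for absolute moments in terms of the c.f.\ go back to Hsu \cite{hsu} and
von Bahr \cite{bahr}; for positive parts, see Brown \cite{brown}. Among later
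papers, Lin and Hu \cite{linhu} simplify the proofs for absolute moments and for
nonnegative r.v.'s. Pinelis \cite{pin18} derives many representations from
homogeneity, assuming the corresponding absolute moment to be finite and taking
the constants from \cite{pin11}. Hansen and Tong \cite{ht} extend the
Fourier--Laplace formula to negative and complex orders under an exponential
moment condition. I know of no earlier proof of the criterion itself other than
the one in \cite{pin11}.

Several ingredients are borrowed. Averaging a c.f.\ to get a kernel of one sign,
and then applying Markov's inequality, is the idea behind the classical truncation
inequality \cite[Lemma~5.1]{kal}. Evaluating an oscillatory integral by
exponential damping goes back to Euler. The reduction in Step~0 below is
Pinelis's, and the first bound in Step~2 is the easy half of his two-sided
estimate. The simplification lies in Lemma~\ref{lem} and its use in Step~1.

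\section{Results}\label{results}

Write $x_-:=(-x)_+$, $x_\pm^p:=(x_\pm)^p$, and $0^0:=1$. Complex powers take their
principal values. For integers $j\ge-1$ put
\[
e_j(z):=e^z-\sum_{n=0}^j\frac{z^n}{n!},
\]
so that $e_{-1}(z)=e^z$. The symbol $\int_{0+}^\infty$ stands for
$\lim_{v\downarrow0}\int_v^\infty$.

\begin{theorem}[{Pinelis \cite[Theorem~2]{pin11}}]\label{thm}
Suppose that $p>0$ is not an integer, $\ell:=\lfloor p\rfloor$, and $X$ is a r.v.\
such that $\E X_+^p<\infty$. Then {\rm(I)} holds if and only if {\rm(II)} does:
\begin{enumerate}
\item[\rm(I)] $\E|X|^\ell<\infty$ and
\begin{equation}\label{eq:main}
\E X_+^p=\frac{\Ga(p+1)}\pi\int_{0+}^\infty
\Re\frac{\E e_\ell(itX)}{(it)^{p+1}}\dd t;
\end{equation}
\item[\rm(II)] $x^p\,\PP(X_->x)\to0$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Besides Taylor's formula, Fubini's theorem and dominated convergence, the proof
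uses only the beta integral, the reflection formula
$\Ga(a)\Ga(1-a)=\pi/\sin\pi a$ for $0<a<1$, and the gamma integral
\begin{equation}\label{eq:gamma}
\int_0^\infty t^{a-1}e^{-zt}\dd t=\Ga(a)\,z^{-a}\qquad(a>0,\ \Re z>0).
\end{equation}
\end{remark}

The original proof of Theorem~\ref{thm} rests on the other theorem of
\cite{pin11}, the Fourier--Laplace formula. The present proof does not use that
formula. It is recorded here only so that both theorems are covered; its proof was
already short, and the one given below is essentially Pinelis's.

\begin{proposition}[{Pinelis \cite[Theorem~1]{pin11}}]\label{prop}
Let $p>0$ and $s>0$, and let $j$ be an integer with $-1\le j<p$. If $\E e^{sX}$
and $\E|X|^{j_+}$ are finite, then
\begin{align*}
\E X_+^p&=\frac{\Ga(p+1)}{2\pi}\int_{-\infty}^\infty
\frac{\E e_j\big((s+it)X\big)}{(s+it)^{p+1}}\dd t\\
&=\frac{\Ga(p+1)}{\pi}\int_0^\infty
\Re\frac{\E e_j\big((s+it)X\big)}{(s+it)^{p+1}}\dd t.
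\end{align*}
\end{proposition}

For other equivalences between tail conditions and the behavior of the c.f.\ near
$0$, see \cite{pitman,boas,wolfe}.

\section{Applications}\label{appls}

Each implication in Theorem~\ref{thm} comes from a single inequality, namely
\eqref{eq:lower} or \eqref{eq:upper} below. The proof therefore also gives rates,
which matter when the integral is computed numerically.

\begin{ex}\label{ex}
In the setting of Theorem~\ref{thm}, let $0<\delta<\ell+1-p$, and assume that
$\E|X|^\ell$ and $\E X_+^{p+\delta}$ are finite. Replace $\int_{0+}^\infty$ in
\eqref{eq:main} by $\int_v^\infty$. Then the two sides differ by $O(v^\delta)$ as
$v\downarrow0$ if and only if $\PP(X_->x)=O(x^{-p-\delta})$ as $x\to\infty$. This
is verified in Section~\ref{proofs}; it could also be deduced from the two-sided
estimate in \cite{pin11}.
\end{ex}

\section{Proofs}\label{proofs}

With $p$ and $\ell$ as in Theorem~\ref{thm}, and for $t>0$ and $x\in\R$, put
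\[
\al:=\ell+1-p\in(0,1),\qquad g(t,x):=\Re\frac{e_\ell(itx)}{(it)^{p+1}}.
\]
Taylor's formula reads
\begin{equation}\label{eq:taylor}
e_\ell(itx)=\frac{(it)^{\ell+1}}{\ell!}\int_0^x(x-u)^\ell e^{itu}\dd u .
\end{equation}
It gives $|e_\ell(itx)|\le|tx|^{\ell+1}$. The same bound for $e_{\ell-1}$ (trivial
if $\ell=0$) gives $|e_\ell(itx)|\le2|tx|^\ell$. Thus
\begin{equation}\label{eq:bound}
|g(t,x)|\le2\min\big(|x|^{\ell+1}t^{\al-1},\ |x|^\ell t^{\al-2}\big).
\end{equation}
Splitting the integral at $t=1/|x|$ when $x\ne0$, we get
\begin{equation}\label{eq:abs}
\int_0^\infty|g(t,x)|\dd t\le C|x|^p,\qquad
\text{where } C:=\frac2\al+\frac2{1-\al}.
\end{equation}
So we may define
\[
K_s(x):=\int_0^\infty e^{-st}g(t,x)\dd t\qquad(s\ge0,\ x\in\R).
\]

\begin{lemma}\label{lem}
There is a constant $c>0$, depending only on $p$, such that
\begin{alignat}{2}
K_0(x)&=\frac\pi{\Ga(p+1)}\,x_+^p&\qquad&(x\in\R),\label{eq:K0}\\
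(-1)^{\ell+1}K_s(-y)&\ge c\,s^p\ii{y>s}&&(s>0,\ y\ge0).\label{eq:Ks}
\end{alignat}
\end{lemma}

\begin{proof}
Let $s>0$. By \eqref{eq:taylor} and Fubini's theorem,
\begin{equation}\label{eq:K}
K_s(x)=\frac1{\ell!}\int_0^x(x-u)^\ell\,k_s(u)\dd u,
\end{equation}
where, by \eqref{eq:gamma} and because
$s-iu=\sqrt{s^2+u^2}\,e^{-i\arctan(u/s)}$,
\[
k_s(u):=\Re\int_0^\infty(it)^{\al-1}e^{-(s-iu)t}\dd t
=\Ga(\al)\,\frac{\sin\big(\al\,(\frac\pi2+\arctan\frac us)\big)}
{(s^2+u^2)^{\al/2}}.
\]
The argument of the sine lies in $(0,\pi)$, so $k_s>0$. Hence
\[
(-1)^{\ell+1}K_s(-y)=\frac1{\ell!}\int_0^y(y-u)^\ell\,k_s(-u)\dd u
\]
is nonnegative and increasing in $y\ge0$. Since $k_s(su)=s^{-\al}k_1(u)$, its
value at $y=s$ is $c\,s^p$, with $c:=(-1)^{\ell+1}K_1(-1)>0$. This proves
\eqref{eq:Ks}.

Now let $s\downarrow0$. Then $K_s(x)\to K_0(x)$, by \eqref{eq:abs}. Also,
$0<k_s(u)\le\Ga(\al)|u|^{-\al}$, and $k_s(u)$ tends to $0$ if $u<0$ and to
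$\Ga(\al)\sin(\pi\al)\,u^{-\al}$ if $u>0$. By dominated convergence in
\eqref{eq:K}, we have $K_0(x)=0$ for $x\le0$, while for $x>0$
\[
K_0(x)=\frac{\Ga(\al)\sin\pi\al}{\ell!}\int_0^x(x-u)^\ell u^{-\al}\dd u
=\frac{\Ga(\al)\Ga(1-\al)\sin\pi\al}{\Ga(p+1)}\,x^p .
\]
The reflection formula now gives \eqref{eq:K0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 0: removing the positive part.}\quad
Put $Y:=X_-$. Since $\ell<p$ and $\E X_+^p<\infty$, condition (II) implies
$\E|X|^\ell<\infty$. This is also part of (I), so we may assume it throughout. By
\eqref{eq:bound},
\begin{equation}\label{eq:Ebound}
\E|g(t,-Y)|\le2\,t^{\al-2}\,\E Y^\ell .
\end{equation}
Therefore the function
\[
T(v):=\int_v^\infty\E g(t,-Y)\dd t=\E\int_v^\infty g(t,-Y)\dd t\qquad(v>0)
\]
is well defined and continuous, and it tends to $0$ as $v\to\infty$. We have
$g(t,X)=g(t,X_+)+g(t,-Y)$. Moreover, \eqref{eq:abs}, Fubini's theorem and
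\eqref{eq:K0} give
\[
\int_0^\infty\E g(t,X_+)\dd t=\frac\pi{\Ga(p+1)}\,\E X_+^p ,
\]
the integral being absolutely convergent. So (I) holds if and only if $T(v)\to0$
as $v\downarrow0$.

\medskip
\emph{Step 1: {\rm(I)} implies {\rm(II)}.}\quad
For $s>0$,
\[
\int_0^\infty e^{-u}\,T(u/s)\dd u
=\E\int_0^\infty(1-e^{-st})\,g(t,-Y)\dd t=-\E K_s(-Y).
\]
The first equality is Fubini's theorem, which applies by \eqref{eq:Ebound} because
$\int_0^\infty(1-e^{-st})\,t^{\al-2}\dd t<\infty$. The second holds because
$K_0(-Y)=0$. Hence, by \eqref{eq:Ks},
\begin{equation}\label{eq:lower}
c\,s^p\,\PP(Y>s)\le\int_0^\infty e^{-u}\,|T(u/s)|\dd u .
\end{equation}
Under (I), we have $T(0+)=0$, and so $T$ is bounded on $(0,\infty)$. By dominated
convergence, the right-hand side tends to $0$ as $s\to\infty$. This is (II).

\medskip
\emph{Step 2: {\rm(II)} implies {\rm(I)}.}\quad
For $y\ge0$, \eqref{eq:K0} gives
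$\int_v^\infty g(t,-y)\dd t=-\int_0^v g(t,-y)\dd t$. Apply the second bound in
\eqref{eq:bound} to the left-hand side and the first bound to the right-hand side.
This yields
\[
\Big|\int_v^\infty g(t,-y)\dd t\Big|\le C\,v^{-p}\,m(vy),
\qquad\text{where } m(u):=\min(u^\ell,u^{\ell+1}).
\]
Put $q(x):=x^p\,\PP(Y>x)$. Since $\E m(vY)=\int_0^\infty m'(u)\,\PP(vY>u)\dd u$,
we obtain
\begin{equation}\label{eq:upper}
|T(v)|\le C\int_0^\infty m'(u)\,u^{-p}\,q(u/v)\dd u .
\end{equation}
The weight $m'(u)u^{-p}$ equals $(\ell+1)u^{\al-1}$ on $(0,1)$ and
$\ell u^{\al-2}$ on $(1,\infty)$, so it is integrable. Under (II), the function
$q$ is bounded and tends to $0$ at $\infty$. By dominated convergence, $T(v)\to0$
as $v\downarrow0$. This is (I).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $r>0$. The function $f(x):=x_+^re^{-sx}$ is continuous and integrable. By
\eqref{eq:gamma}, $\int_\R e^{-itx}f(x)\dd x=\Ga(r+1)(s+it)^{-r-1}$, which is
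integrable in $t$. Fourier inversion gives
\[
x_+^r=\frac{\Ga(r+1)}{2\pi}\int_{-\infty}^\infty
\frac{e^{(s+it)x}}{(s+it)^{r+1}}\dd t\qquad(x\in\R).
\]
Take $r=p$ and $x=X$. As $\E e^{sX}<\infty$, Fubini's theorem yields the first
identity for $j=-1$. Taking instead $x=0$ and $r=p-n$, with $0\le n\le j$, shows
that each polynomial term of $e_j$ contributes $0$. The second identity follows
because the integrand takes conjugate values at $t$ and $-t$.
\end{proof}

\begin{proof}[Proof of the claim in Example~\ref{ex}]
Since $\ell<p+\delta<\ell+1$, \eqref{eq:bound} implies
$|g(t,x)|\le2|x|^{p+\delta}t^{\delta-1}$. So
$\int_0^v\E g(t,X_+)\dd t=O(v^\delta)$, and the difference in question is
$O(v^\delta)$ if and only if $T(v)$ is. If $T(v)=O(v^\delta)$ as $v\downarrow0$,
then $v^{-\delta}T(v)$ is bounded on all of $(0,\infty)$, and \eqref{eq:lower}
gives $q(s)=O(s^{-\delta})$. Conversely, if $q(x)=O(x^{-\delta})$ as $x\to\infty$,
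then $x^\delta q(x)$ is bounded on $(0,\infty)$. Since $m'(u)u^{-p-\delta}$ is
integrable, \eqref{eq:upper} then gives $T(v)=O(v^\delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bahr} B.~von Bahr, On the convergence of moments in the central limit
theorem, \emph{Ann. Math. Statist.} \textbf{36} (1965), 808--818.

\bibitem{boas} R.~P. Boas, Jr., Lipschitz behavior and integrability of
characteristic functions, \emph{Ann. Math. Statist.} \textbf{38} (1967), 32--36.

\bibitem{brown} B.~M. Brown, Characteristic functions, moments, and the central
limit theorem, \emph{Ann. Math. Statist.} \textbf{41} (1970), 658--664.

\bibitem{ht} P.~R. Hansen and C.~Tong, Moments by integrating the
moment-generating function, arXiv:2410.23587.

\bibitem{hsu} P.~L. Hsu, Absolute moments and characteristic functions,
\emph{J. Chinese Math. Soc.} \textbf{1} (1951), 257--280.

\bibitem{kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
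Springer, New York, 2002.

\bibitem{linhu} G.~D. Lin and C.-Y. Hu, Absolute moments in terms of
characteristic functions, arXiv:1809.07460.

\bibitem{pin11} I.~Pinelis, Positive-part moments via the Fourier--Laplace
transform, \emph{J. Theoret. Probab.} \textbf{24} (2011), 409--421;
arXiv:0902.4214.

\bibitem{pin18} I.~Pinelis, Positive-part moments via characteristic functions,
and more general expressions, \emph{J. Theoret. Probab.} \textbf{31} (2018),
527--555; arXiv:1603.07365.

\bibitem{pitman} E.~J.~G. Pitman, On the derivatives of a characteristic function
at the origin, \emph{Ann. Math. Statist.} \textbf{27} (1956), 1156--1160.

\bibitem{wolfe} S.~J. Wolfe, On the local behavior of characteristic functions,
\emph{Ann. Probab.} \textbf{1} (1973), 862--866.

\end{thebibliography}

\end{document}
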